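# Weakly persistent centers of polynomial systems of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study persistent and weakly persistent centers of real planar polynomial systems with no restriction on the degree. For a linear center, we prove that a weakly persistent center is a composition center whenever its period annulus is bounded by a saddle loop for one value of the parameter. This solves the weakly persistent center problem whenever the lowest or the highest homogeneous part of the perturbation lies in an explicit open cone. Under the same hypotheses we determine all persistent centers. For the nilpotent center $\dot x=y,\ \dot y=-2x^3$, we classify all weakly persistent polynomial perturbations with $a_{20}\neq0$. Each is symmetric about the $y$-axis or belongs to an explicit Darboux family, whose nonsymmetric members first occur in degree four. The proofs use no computer algebra.

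**Keywords:** weakly persistent center; persistent center; composition condition; saddle loop; nilpotent center.

## 1. Introduction

The center–focus problem asks which planar polynomial systems have a neighborhood of a given singular point filled with closed orbits. It is solved for quadratic systems and open from degree three on. Cima, Gasull and Medrado [6] proposed to study centers that survive a rescaling of the nonlinear terms. Consider

$$\dot z=iz+\varepsilon F(z,\bar z),\qquad z=x+iy, \tag{1.1}$$

where $F$ is a polynomial without constant or linear terms. The origin is a *weakly persistent center* if it is a center for every $\varepsilon\in\mathbb R$. It is a *persistent center* if it is a center for every $\varepsilon\in\mathbb C$.

Persistent centers of cubic and of rigid systems were classified in [6]. Chen, Romanovski and Zhang [4] treated complex systems, and Mencinger et al. [12] treated linearizability. Recently Li, Liu, Cao and Yu [11] classified the weakly persistent centers of all cubic systems. They also treated cubic perturbations of a nilpotent center,

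$$\dot x=y+\varepsilon P(x,y),\qquad \dot y=-2x^3+\varepsilon Q(x,y), \tag{1.2}$$

where $P=\sum a_{ij}x^iy^j$ and $Q=\sum b_{ij}x^iy^j$ have no constant or linear terms. These cubic classifications are obtained by computing focal values and decomposing the resulting ideals, which can only be done one degree at a time. The closest classification in arbitrary degree known to us is Pakovich's solution of the parametric center problem for polynomial Abel equations [13].

We prove three results that hold in every degree.

1. A weakly persistent center of (1.1) whose period annulus is bounded by a saddle loop for one $\varepsilon$ is a composition center (Theorem 3.1). Corollary 3.3 gives an explicit open condition on a single homogeneous part of $F$ that forces such a loop.
2. A persistent center with a saddle loop has $F=\Phi(z\bar z)\,q(\bar z)$ with $\Phi$ real (Theorem 4.1).
3. If $a_{20}\ne0$, the weakly persistent centers of (1.2) form two explicit families (Theorem 5.1).

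The common idea is to construct one local involution that preserves all members of the family at once, and then to study the rational functions it fixes. The model for this argument is the solution of the center problem for Liénard equations by Cherkas [3] and Christopher [5]. The composition condition goes back to Alwash and Lloyd [1]. That a single nilpotent center has a reversing involution is due to Berthier and Moussu [2]. Our task is to find an involution independent of $\varepsilon$ and to identify it.

These results do not settle the weakly persistent center problem in full, nor the ordinary cubic center problem. Section 6 lists what remains.

Section 2 collects the tools. Sections 3, 4 and 5 prove the three results in the order above.

## 2. Preliminaries

### 2.1. One-forms and composition centers

For system (1.1) put

$$H=\tfrac12(x^2+y^2),\qquad \omega=\operatorname{Im}(F\,d\bar z).$$

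For real $\varepsilon$, the orbits are the integral curves of $dH+\varepsilon\omega=0$. We call the origin a *composition center* if there are a real polynomial $W(x,y)$ and $A,B\in\mathbb R(H)[W]$ such that

$$\omega=A(H,W)\,dW+B(H,W)\,dH. \tag{2.1}$$

**Lemma 2.1.**

(a) *If the origin of (1.1) is a weakly persistent center, then $\omega$ has zero integral over every circle $H=h$, and $\omega=dG+g\,dH$ for some real polynomials $G,g$.*

(b) *Every composition center is weakly persistent.*

*Proof.* (a) This is the first step of Françoise's algorithm [8]. The first-order term in $\varepsilon$ of the return map is a nonzero multiple of $\oint_{H=h}\omega$, so this polynomial in $h$ vanishes. Write $d\omega=f\,dx\wedge dy$. Then $f$ has zero mean on every circle, so $f=yg_x-xg_y$ for a polynomial $g$. Hence $\omega-g\,dH$ is closed.

(b) The return map $\Pi(r,\varepsilon)$ is analytic on a connected neighborhood of $\{0\}\times\mathbb R$. Fix a small $h_1>0$ that is not a pole of the coefficients of $A$ and $B$. For $H$ near $h_1$, $\varepsilon$ small and $W$ in a fixed compact interval, the equation

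$$\frac{dH}{dW}=-\frac{\varepsilon A}{1+\varepsilon B}$$

has an analytic first integral $I(H,W,\varepsilon)=H+O(\varepsilon)$. Substituting $W=W(x,y)$ gives a first integral of (1.1) near the circle $H=h_1$, with nonzero radial derivative. Thus $\Pi(r,\varepsilon)=r$ on an open set, and therefore everywhere. ∎

### 2.2. Saddle loops and saddle quantities

We call a hyperbolic saddle of an analytic field $X$ *integrable* if its trace and all its saddle quantities vanish. In that case $X$ is formally a unit times $\xi_1\partial_{\xi_1}-\xi_2\partial_{\xi_2}$. This has the following consequence.

**(S1)** In linear eigencoordinates $\xi_1,\xi_2$ at an integrable saddle, the lowest homogeneous part of $XI$ contains no monomial $(\xi_1\xi_2)^j$, whatever the analytic function $I$.

We also use the classical expansion of the Dulac map $D$ of a saddle [10, 14].

**(S2)** If the hyperbolicity ratio is $\alpha$, then $D(s)\sim cs^\alpha$ with $c>0$. If $\alpha=1$ and the $k$-th saddle quantity is the first nonzero one, then the expansion of $D$ contains a nonzero term $s^{k+1}\log s$.

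In particular, a saddle is integrable if its Dulac map extends to an analytic diffeomorphism at $s=0$.

We say that a period annulus is *bounded by a saddle loop* if its outer boundary consists of one hyperbolic saddle and one homoclinic orbit.

**Lemma 2.2.** *Let $X_\nu$ be an analytic family of planar fields with linear part $\dot z=iz$ at the origin. Suppose that the origin is a center of $X_{\nu_0}$, with period annulus bounded by a saddle loop. If $\nu$ is close enough to $\nu_0$ and the origin is a center of $X_\nu$, then its period annulus is bounded by a loop at the continuation of the saddle. Moreover, this saddle is integrable.*

*Proof.* Let $\Sigma$ be an orthogonal trajectory of $X_{\nu_0}$ through a regular point of the loop, followed inward to the origin and slightly outward. It is an analytic arc, transversal to $X_\nu$ for $\nu$ near $\nu_0$. The stable separatrix of the saddle of $X_\nu$ meets $\Sigma$ at a point $s_\nu$ near the original loop.

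The return map of $X_\nu$ is defined and analytic on the part of $\Sigma$ between the origin and $s_\nu$. Near the origin this follows from the linear part, near $s_\nu$ from hyperbolicity, and in between from compactness. The map is the identity near the origin, hence on the whole arc.

Near $s_\nu$ the return map is the Dulac map composed with analytic diffeomorphisms. It follows that the loop is closed and that the Dulac map extends to an analytic diffeomorphism. Now apply (S2). ∎

### 2.3. Nilpotent singularities

For system (1.2), solve $\dot x=0$ for $y$ and substitute the solution into $\dot y$ and into the divergence. The results are

$$\varepsilon b_{20}x^2+\alpha x^3+\cdots\qquad\text{and}\qquad \beta x+\cdots,$$

where $\alpha=-2+\varepsilon b_{30}-\varepsilon^2a_{20}b_{11}$ and $\beta=\varepsilon(2a_{20}+b_{11})$.

By Andreev's theorem [7, Ch. 3], the origin is not monodromic if $\varepsilon b_{20}\neq0$. If $b_{20}=0$ and $\alpha\ne0$, it is monodromic exactly when

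$$\beta^2+8\alpha=\varepsilon^2(2a_{20}-b_{11})^2+8\varepsilon b_{30}-16<0.$$

Hence the origin is monodromic for every real $\varepsilon$ if and only if

$$b_{20}=b_{30}=0,\qquad b_{11}=2a_{20}. \tag{2.2}$$

### 2.4. Functions on the level curves

We regard the generic level curve of $H$ as a curve over the field $k=\mathbb C(H)$. Its function field is $\mathbb C(x,y)$. Let $C$ be its smooth projective model.

For both Hamiltonians of this paper, $\frac12(x^2+y^2)$ and $\frac12(y^2+x^4)$, the curve $C$ is geometrically irreducible. It has exactly two points at infinity, $\infty_+$ and $\infty_-$, and both are rational over $k$.

**Lemma 2.3.** *Let $k\subsetneq L\subset\mathbb C(x,y)$ be a field, and let $\pi:C\to\bar C$ be the corresponding map of curves, of degree $m$. Suppose that each of $\infty_+$ and $\infty_-$ is a whole fiber of $\pi$. If $v\in\mathbb C(x,y)$ has no zeros or poles on $C\setminus\{\infty_\pm\}$, then $v^m\in L$.*

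*Proof.* The norm $N(v)\in L$ has divisor $\pi_*\operatorname{div}v$. Since $\pi^*\pi_*\infty_\pm=m\infty_\pm$, its divisor on $C$ is $m\operatorname{div}v$. Therefore $v^m/N(v)\in k$. ∎

## 3. Weakly persistent centers in systems of arbitrary degree

### 3.1. Weakly persistent center conditions

**Theorem 3.1.** *Let $F$ have any degree. Suppose that, for some real $\varepsilon_0$, the origin of (1.1) is a center whose period annulus is bounded by a saddle loop. Then the origin is a weakly persistent center if and only if it is a composition center.*

The main step is the following proposition. Let $p(\varepsilon)$ denote the continuation of the saddle.

**Proposition 3.2.** *Under the hypothesis of Theorem 3.1, suppose that the center is weakly persistent, and write $\omega=dG+g\,dH$. For all $\varepsilon$ near $\varepsilon_0$, apart from isolated values, there is a germ of analytic involution $\sigma$ that fixes $p(\varepsilon)$, preserves $H$, $G$ and $g$, and reverses the direction of the circles $H=h$. Moreover, $G$ is not a function of $H$.*

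*Proof.* Clearly $\varepsilon_0\neq0$. By Lemma 2.2, for $\varepsilon$ near $\varepsilon_0$ the saddle $p(\varepsilon)$ is integrable and carries a loop.

Put $\mu=1/\varepsilon$ and use the coordinates $(H,\theta)$, where $\theta=\arg z$. The system is given by the form

$$\Omega_\mu=(\mu+g+G_H)\,dH+G_\theta\,d\theta .$$

Its singular points satisfy $G_\theta=0$ and $g+G_H=-\mu$. Since the saddle is nondegenerate, $G_\theta$ and $g+G_H$ are local coordinates near it. So the points $p(\varepsilon)$ fill a smooth arc $T$ of the curve $G_\theta=0$.

**Step 1: $G_{\theta\theta}\not\equiv0$ on $T$.** Otherwise $\partial_\theta$ is tangent to $T$, so $T$ is an arc of a circle $H=h$. Then $G_\theta$ vanishes on this whole circle, and the circle is invariant. Near the saddle it must be the stable or the unstable manifold, so it contains the loop. But the two ends of the loop meet transversally at the saddle, a contradiction.

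In particular, $G$ is not a function of $H$.

**Step 2: the involution.** Fix a point of $T$ where $G_{\theta\theta}\ne0$. By the Morse lemma with a parameter, there are analytic coordinates $(t,u)$ in which

$$H=t,\qquad G=G_0(t)+\kappa_0u^2,\qquad \kappa_0=\pm1 .$$

Let $\sigma(t,u)=(t,-u)$ and $m=g+G_0'(t)$. Then

$$\Omega_\mu=(\mu+m(t,u))\,dt+2\kappa_0u\,du.$$

The arc $T$ is $u=0$, and nondegeneracy gives $m_t(t,0)\neq0$. It remains to show that $m$ is even in $u$.

**Step 3: the odd part vanishes.** Write $m=m^++m^-$ for the even and odd parts in $u$. Suppose that

$$m^-=c(t)u^{2j+1}+O(u^{2j+3}),\qquad c\not\equiv0.$$

Choose $t_1$ with $c(t_1)\neq0$, and put $\mu=-m(t_1,0)$. Then $(t_1,0)$ is an integrable saddle of $\Omega_\mu$.

If $j=0$, then $d\Omega_\mu\ne0$ at this point. The trace is then nonzero, which is impossible.

Let $j\geq1$. The form $(\mu+m^+)\,dt+\kappa_0\,d(u^2)$ is nonsingular in the variables $(t,u^2)$. It therefore has an analytic first integral $I(t,u^2)$ with $I_2(t_1,0)\neq0$, where $I_2$ is the derivative in the second variable. We obtain

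$$\Omega_\mu\wedge dI=2u\,m^-I_2\,dt\wedge du .$$

The lowest homogeneous part of the coefficient is a nonzero multiple of $u^{2j+2}$.

The tangents to the separatrices are given by $m_t(t_1,0)(t-t_1)^2+2\kappa_0u^2=0$. Hence $u=\xi_1+\xi_2$ in suitable linear eigencoordinates. The monomial $(\xi_1\xi_2)^{j+1}$ occurs in $u^{2j+2}$ with coefficient $\binom{2j+2}{j+1}$. This contradicts (S1), so $m^-=0$. ∎

*Proof of Theorem 3.1.* We first prove necessity. Take $\sigma$ from Proposition 3.2 and let $L=\mathbb C(H,G,g)$. Every element of $L$ is fixed by $\sigma$. Let $\pi:C\to\bar C$ be the corresponding map, where $C$ is the conic $z\bar z=2H$.

On $C$, the function $G$ is a real nonconstant Laurent polynomial in $z$. Its poles are therefore exactly $\infty_+$ and $\infty_-$. Since $G\in L$, the set $\{\infty_+,\infty_-\}$ is a union of fibers of $\pi$.

Suppose that it consists of two fibers. By Lemma 2.3, $z^m\in L$, so $(z\circ\sigma)^m=z^m$. Since $\sigma$ fixes a point with $z\neq0$, it follows that $z\circ\sigma=z$. Then $\sigma$ is the identity, which is false.

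Thus both points at infinity map to one point $\bar\infty$. This point is invariant under complex conjugation, so it is rational over $\mathbb R(H)$. The curve $\bar C$ has genus zero by Lüroth's theorem. Hence there is $W\in\mathbb R(H,G,g)$ whose only pole on $\bar C$ is a simple pole at $\bar\infty$. The real functions on $\bar C$ that are regular away from $\bar\infty$ form the ring $\mathbb R(H)[W]$, which therefore contains $G$ and $g$.

The function $W$ has no poles on the smooth affine conic, so $W\in\mathbb R(H)[x,y]$. After multiplying $W$ by a polynomial in $H$, we may assume $W\in\mathbb R[x,y]$. Regarding $G$ and $g$ as functions of $(H,W)$, we get

$$\omega=G_W\,dW+(G_H+g)\,dH,$$

which is (2.1).

Sufficiency is Lemma 2.1(b). ∎

### 3.2. An explicit class of systems

Call a homogeneous polynomial $F_j$ of degree $j\geq2$ *admissible* if the closed curve $\theta\mapsto F_j(e^{i\theta})$ avoids $0$, has winding number zero about $0$, and satisfies

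$$\frac{d}{d\theta}\arg F_j(e^{i\theta})<1 .$$

The admissible polynomials form an open cone, which is nonempty in every even degree $j=2m$. Indeed, $F_j=\sum c_{kl}z^k\bar z^l$ is admissible whenever

$$\sum_{k\neq l}(1+|k-l|)\,|c_{kl}|<|c_{mm}|.$$

To see this, write $F_j(e^{i\theta})=c_{mm}(1+u(\theta))$. The inequality gives $|u|+|u'|<1$.

**Corollary 3.3.** *Suppose that the lowest or the highest nonzero homogeneous part of $F$ is admissible. Then the origin of (1.1) is a weakly persistent center if and only if it is a composition center. In that case the period annulus is bounded by a saddle loop for some real $\varepsilon$.*

*Proof.* Sufficiency is again Lemma 2.1(b). Assume that the center is weakly persistent, and let $F_j$ be the admissible part.

Replace $z$ by $\delta z$ and take $\varepsilon=\delta^{1-j}$. Let $\delta\to0$ if $F_j$ is the lowest part, and $\delta\to\infty$ if it is the highest. The resulting systems have centers, and their coefficients converge to those of

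$$\dot z=iz+F_j. \tag{3.1}$$

Focal values are continuous in the coefficients, so (3.1) has a center. By Lemma 2.2 and Theorem 3.1, it suffices to show that the period annulus of (3.1) is bounded by a saddle loop.

Write $e^{-i\theta}F_j(e^{i\theta})=f_1+if_2$. By admissibility, its argument has negative derivative and total variation $-2\pi$. Thus $f_1f_2'-f_1'f_2<0$, and each of $f_1,f_2$ has exactly two zeros. In polar coordinates,

$$\dot r=r^jf_1,\qquad \dot\theta=1+r^{j-1}f_2 .$$

Apart from the origin there is exactly one singular point, on the ray where $f_1=0$ and $f_2<0$. Its Jacobian determinant is $-(j-1)r^{2j-2}f_1'f_2<0$, so it is a hyperbolic saddle.

To study infinity, put $\varrho=r^{1-j}$ and rescale time. The system becomes

$$\varrho'=-(j-1)f_1\varrho,\qquad \theta'=\varrho+f_2 .$$

The singular points on $\varrho=0$ are the zeros of $f_2$. Their eigenvalues $-(j-1)f_1$ and $f_2'$ have the same sign, so they are nodes. Every other orbit on $\varrho=0$ tends to one of them. Closed orbits cannot accumulate at a node, so the period annulus is bounded.

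By analyticity, its outer boundary is not a periodic orbit. By the Poincaré–Bendixson theorem, the boundary consists of the saddle and homoclinic orbits. Each homoclinic loop surrounds a singular point of positive index, which must be the origin. Two such loops would be nested, and only the inner one could bound the annulus. So the boundary is a single saddle loop. ∎

## 4. Persistent centers in systems of arbitrary degree

**Theorem 4.1.** *Suppose either that (1.1) has a center bounded by a saddle loop for some $\varepsilon\in\mathbb C$, or that the lowest or highest homogeneous part of $F$ is admissible. Then the origin is a persistent center if and only if*

$$F=\Phi(z\bar z)\,q(\bar z), \tag{4.1}$$

*where $\Phi$ is a real polynomial and $q$ is a Laurent polynomial with no term in $\bar z^{-1}$. Condition (4.1) is sufficient without either hypothesis.*

*Proof.* We first prove necessity. By Corollary 3.3, we may assume that there is a saddle loop for some parameter value $\lambda_0\in\mathbb C$. By Lemma 2.2, for every complex $\lambda$ near $\lambda_0$ the system $\dot z=iz+\lambda F$ has a loop at an integrable saddle $p(\lambda)$.

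At this saddle $\lambda=-iz/F$. So the map $\lambda\mapsto p(\lambda)$ has a smooth left inverse, and the saddles fill an open set $U$. Put

$$\rho=\frac{zF_z}{F}.$$

The trace at $p(\lambda)$ is $2\operatorname{Re}(\lambda F_z)=2\operatorname{Im}\rho$. Hence the rational function $\rho$ is real on $U$, and therefore everywhere.

Let $\omega_\lambda=\operatorname{Im}(\lambda F\,d\bar z)$. Using $F_z=\rho F\bar z/(2H)$ and the reality of $\rho$, we find

$$d\omega_\lambda=\frac{\rho}{H}\,dH\wedge\omega_\lambda .$$

Apply Proposition 3.2 to $\lambda F$ with $\varepsilon_0=1$. The involution preserves $H$ and $\omega_\lambda$, so it preserves $\rho$. It reverses the direction of the circles, so $\partial_\theta\rho=0$ at its fixed points. These include $p(\varepsilon\lambda)$ for real $\varepsilon$ arbitrarily close to $1$. By continuity, $\partial_\theta\rho=0$ on $U$. Hence $\rho$ is a real rational function of $h=z\bar z$.

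Write $F=\sum_{l\in\mathbb Z}\phi_l(h)\bar z^{\,l}$ with polynomials $\phi_l$. The equation $zF_z=\rho F$ becomes

$$h\phi_l'=\rho(h)\,\phi_l\qquad\text{for every } l.$$

So all $\phi_l$ are multiples of one monic polynomial $\Phi$, and $\Phi$ is real because $\rho$ is. This gives $F=\Phi(z\bar z)q(\bar z)$.

Finally, Lemma 2.1(a) gives $\operatorname{Im}\big(\lambda\oint q\,d\bar z\big)=0$ for every $\lambda$. So $q$ has no term in $\bar z^{-1}$.

We now prove sufficiency. Let $q_1$ be a Laurent polynomial with $q_1'=q$. Then

$$\omega_\lambda=\Phi(2H)\,d\operatorname{Im}\big(\lambda q_1(\bar z)\big).$$

For large $N$, the function $W=H^N\operatorname{Im}(\lambda q_1(\bar z))$ is a real polynomial, and (2.1) holds. Lemma 2.1(b) now applies for every $\lambda$. ∎

**Remark 1.** Family (4.1) contains the persistent centers $f(\bar z)$, $z\bar zf(\bar z)$ and $Bz^k\bar z^l\psi(z\bar z)$ with $\psi$ real and $k\neq l+1$, all from [6]. It also contains the Darboux centers $z^k(A\bar z^l+B\bar z^n)$ with $l,n\neq k-1$ from [9]. Some hypothesis is needed for necessity: the holomorphic perturbation $F=z^2+z^3$ is persistent, but it is not of the form (4.1).

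## 5. Weakly persistent centers in nilpotent systems

In this section we put

$$H=\tfrac12(y^2+x^4),\qquad \omega=P\,dy-Q\,dx,\qquad \vartheta=x^2\,dy-2xy\,dx,\qquad a=a_{20}.$$

System (1.2) is given by $dH+\varepsilon\omega=0$. As before, *weakly persistent* means a center for every real $\varepsilon$.

**Theorem 5.1.** *Let $P,Q$ have any degree, and let $a\ne0$. The origin of (1.2) is a weakly persistent center if and only if (2.2) holds together with one of the following conditions.*

$\mathrm N_1$: $\ P(-x,y)=P(x,y)$ *and* $Q(-x,y)=-Q(x,y)$.

$\mathrm N_2$: *There are real polynomials $S(x,y)$, $R(h)=h+O(h^2)$ and $R_2(h)=O(h)$ such that, with $R_1=\gcd(R,R')$,*

$$\omega=a\,\frac{R(H)}{H}\,\vartheta+R(H)\,d\!\left(\frac{S}{R_1(H)}\right)+R_2(H)\,dH. \tag{5.1}$$

Give $x$ and $dx$ weight $1$, and give $y$ and $dy$ weight $2$. Under (2.2),

$$\omega=a\vartheta+\omega_5+\omega_6+\cdots,$$

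where $\omega_n$ has weight $n$. The reflection $s(x,y)=(-x,y)$ multiplies $\omega_n$ by $(-1)^n$. Thus $\mathrm N_1$ says that all parts of odd weight vanish. Put

$$X_0=y\partial_x-2x^3\partial_y,\qquad Y_0=ax\,(x\partial_x+2y\partial_y).$$

**Lemma 5.2.** *Let $\omega=a\vartheta+\omega_5+\cdots$ be a real analytic germ such that $dH+\varepsilon\omega$ has a center for every real $\varepsilon$. Let $n\geq5$ be odd, and suppose that $\omega$ has no part of odd weight less than $n$. Then*

$$\omega_n=L_{\phi X_0}(a\vartheta)$$

*for a real polynomial $\phi$ of weight $n-5$.*

*Proof.* Fix $\varepsilon\neq0$. The field $X=X_0+\varepsilon Y_0$ is monodromic and reversible with respect to $s$, so it has a closed orbit $\gamma$. For a polynomial $f$ define

$$M(f)=\oint_\gamma e^{-\int_0^t\operatorname{div}X}\,f\,dt .$$

The exponential factor is periodic, by symmetry.

Substitute $(\delta x,\delta^2y)$ for $(x,y)$ in $dH+\varepsilon\omega$ and divide by $\delta^4$. The even part of the resulting form tends to $dH+\varepsilon a\vartheta$ as $\delta\to0$, and its orbits near $\gamma$ are closed by symmetry. The odd part is $\varepsilon\delta^{n-4}\omega_n+O(\delta^{n-2})$. The orbits of the whole form near $\gamma$ are also closed for small $\delta$. The first-order Melnikov formula therefore gives

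$$M(\omega_n(X))=0. \tag{5.2}$$

For $f$ of weight $n$, put

$$\mathcal L_\varepsilon f=Xf-(\operatorname{div}X)f=X_0f+\varepsilon a(n-4)\,xf .$$

Then $M(\mathcal L_\varepsilon f)=0$, because the integrand is the derivative of a periodic function.

The monomials of weight $n$ are $x^{2i+1}y^l$ with $2i+2l=n-1$. For each of them,

$$\mathcal L_\varepsilon(x^{2i+1}y^l)=(2i+1)\,x^{2i}y^{l+1}+\text{terms of higher degree in }x .$$

The leading monomials $x^{2i}y^{l+1}$ run through all monomials of weight $n+1$ except $x^{n+1}$. By triangular elimination,

$$\omega_n(X_0)+\varepsilon\,\omega_n(Y_0)=\mathcal L_\varepsilon f+c(\varepsilon)\,x^{n+1},$$

where $f$ has weight $n$, and both $f$ and $c$ are polynomial in $\varepsilon$.

Since $n+1$ is even, $M(x^{n+1})>0$. Hence (5.2) gives $c\equiv0$.

Since $a(n-4)\neq0$, the operator $\mathcal L_\varepsilon$ raises the degree in $\varepsilon$ by exactly one. The left side has degree at most one, so $f$ does not depend on $\varepsilon$. Comparing coefficients of $\varepsilon$, we obtain

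$$\omega_n(X_0)=X_0f,\qquad \omega_n(Y_0)=Y_0f-4axf .$$

The first identity gives $\omega_n=df+\psi\,dH$ for a polynomial $\psi$ of weight $n-4$. Since $Y_0H=4axH$, the second gives $f=-\psi H$. Therefore $\omega_n=-H\,d\psi$.

The weight of $\psi$ is odd, so $\psi=4ax\phi$ for a polynomial $\phi$. Finally, $\vartheta(X_0)=-4xH$ and $i_{X_0}d\vartheta=4x\,dH$. Cartan's formula now gives

$$L_{\phi X_0}(a\vartheta)=-d(\psi H)+\psi\,dH=\omega_n. \qquad ∎$$

*Proof of Theorem 5.1.* We first prove necessity. Condition (2.2) holds by Section 2.3.

**Step 1: a common formal involution.** In the situation of Lemma 5.2, pull back by the time-one map of $-\phi X_0$. This analytic germ preserves $H$. It leaves the parts of $\omega$ of weight less than $n$ unchanged and removes $\omega_n$. The new family again consists of centers, so we can repeat the step for $n=5,7,\dots$.

Since $\phi X_0$ raises weights by $n-4$, the successive changes converge to a formal diffeomorphism $\Psi$. It preserves $H$, and $\Psi^*\omega$ is invariant under $s$. The formal involution $\sigma=\Psi\circ s\circ\Psi^{-1}$ satisfies

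$$H\circ\sigma=H,\qquad \sigma^*\omega=\omega .$$

Moreover, $x\circ\sigma=-x$ and $y\circ\sigma=y$ up to terms of higher weight.

The involution acts on the fraction field of $\mathbb C[[x,y]]$. Let $L$ be the field of rational functions that it fixes. Since $dH\wedge\omega\neq0$, there is a real rational function $\kappa$ with

$$d\omega=\kappa\,dH\wedge\omega .$$

Both $H$ and $\kappa$ belong to $L$.

**Step 2: residues.** Put $v=y+ix^2$. Then $v\bar v=2H$, and we label the points at infinity of $C$ so that $\operatorname{div}v=2\infty_--2\infty_+$. On $C$ we have $\vartheta=2iH\,dv/v$.

Expanding in the local parameter $1/x$ shows that the residue of $\omega_n|_C$ at $\infty_+$ is a polynomial in $H$ of weight $n$. Hence

$$\operatorname{Res}_{\infty_+}\omega|_C=-4ia\,R(H),\qquad R(h)=h+O(h^2),$$

with $R$ a polynomial. In particular, the poles of $\omega|_C$ are exactly $\infty_+$ and $\infty_-$, and both have nonzero residue.

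**Case 1: $\kappa\notin\mathbb C(H)$.** The field $\mathbb C(H)$ is algebraically closed in $\mathbb C(x,y)$, so $d\kappa\wedge dH\neq0$. Write $\omega=A\,d\kappa+B\,dH$ with rational $A$ and $B$. This expression is unique, so $A\in L$.

Let $\pi:C\to\bar C$ correspond to $L$. Then $\omega|_C=\pi^*\bar\omega$, where $\bar\omega=A\,d\kappa$. A point of $C$ is a pole of $\pi^*\bar\omega$ exactly when its image is a pole of $\bar\omega$. Hence $\{\infty_+,\infty_-\}$ is a union of fibers of $\pi$.

It cannot be a single fiber. In that case $\bar\omega$ would have only one pole, so all residues of $\bar\omega$ and of $\pi^*\bar\omega$ would vanish, contrary to Step 2.

Lemma 2.3 therefore gives $v^m\in L$. So $v\circ\sigma=\zeta v$ for a root of unity $\zeta$, and the terms of lowest weight show that $\zeta=1$. Then $\sigma$ also fixes $\bar v=2H/v$, and hence fixes $y$ and $x^2$. It follows that $\sigma=s$. This is condition $\mathrm N_1$.

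**Case 2: $\kappa=\kappa(H)$.** Differentiate the integral of $\omega$ around $\infty_+$ with respect to the level $h$. The Gelfand–Leray formula gives $R'=\kappa R$. Since $\kappa$ is real and $R'(0)=1$, the polynomial $R$ is real. Moreover, the form $\omega/R(H)$ is closed.

The irreducible factors of $R(H)$ are $v$ and $\bar v$, each with multiplicity one, and the polynomials $H-h_j$ for the nonzero roots $h_j$ of $R$. By the standard decomposition of closed rational one-forms on $\mathbb C^2$ into a logarithmic part and an exact part,

$$\frac{\omega}{R(H)}=c_1\frac{dv}{v}+c_2\frac{d\bar v}{\bar v}+\sum_j c'_j\frac{dH}{H-h_j}+d\!\left(\frac{S}{R_1(H)}\right),$$

with constants $c_1,c_2,c_j'$ and a polynomial $S$.

The first two terms are a linear combination of $dH/H$ and $\vartheta/H$. Multiply by $R(H)$ and take real parts. Comparing the parts of weight four shows that the coefficient of $R(H)\vartheta/H$ is $a$ and that $R_2(0)=0$. This is condition $\mathrm N_2$, and necessity is proved.

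We now prove sufficiency. By (2.2), the origin is monodromic for every real $\varepsilon$.

When $\mathrm N_1$ holds, the system is reversible with respect to $s$. So the origin is a center.

When $\mathrm N_2$ holds, let $\Theta=\arg(y+ix^2)\in[0,\pi]$. This is a single-valued analytic function on the punctured plane, and $\vartheta=-2H\,d\Theta$. On a punctured neighborhood of the origin,

$$\frac{dH+\varepsilon\omega}{R(H)}=d\left(\int\frac{1+\varepsilon R_2(H)}{R(H)}\,dH-2\varepsilon a\,\Theta+\frac{\varepsilon S}{R_1(H)}\right).$$

The function in parentheses is a first integral without critical points there, so it is strictly monotone on a transversal. The return map is therefore the identity, and the origin is a center. ∎

**Remark 2.** If $P$ and $Q$ are cubic, the residue polynomial is $R(h)=h$. In $\mathrm N_2$ the form $\omega-a\vartheta$ is then divisible by the quartic $H$, so it vanishes. Only $\mathrm N_1$ remains, which recovers condition $C_1$ of [11, Theorem 5.1] for $a_{20}\ne0$.

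The nonsymmetric members of $\mathrm N_2$ start in degree four. An example is

$$\dot x=y+\varepsilon ax^2,\qquad \dot y=-2x^3+\varepsilon\,(2axy+y^2+x^4),$$

with first integral $\log(y^2+x^4)-2\varepsilon\big(a\arg(y+ix^2)+x\big)$.

## 6. Conclusion

We have obtained necessary and sufficient conditions for weakly persistent and persistent centers on open classes of perturbations of unbounded degree. For a linear center, a single saddle loop forces the composition condition, and in the persistent case it forces the form (4.1). For the nilpotent center, the single assumption $a_{20}\neq0$ leads to the two families of Theorem 5.1.

Two cases remain open. The first is that of linear centers whose period annulus is never bounded by a saddle loop. The second is that of nilpotent systems with $a_{20}=0$.

A complete solution of the first case would include the ordinary center problem for homogeneous nonlinearities of every degree, since by scaling all such centers are weakly persistent. The next step in this direction is to treat period annuli bounded by polycycles with several saddles. There the individual saddles need not be integrable, and Proposition 3.2 does not apply.

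## References

[1] M. A. M. Alwash, N. G. Lloyd, Non-autonomous equations related to polynomial two-dimensional systems, *Proc. Roy. Soc. Edinburgh Sect. A* 105 (1987) 129–152.

[2] M. Berthier, R. Moussu, Réversibilité et classification des centres nilpotents, *Ann. Inst. Fourier* 44 (1994) 465–494.

[3] L. A. Cherkas, Conditions for a Liénard equation to have a center, *Differential Equations* 12 (1976) 201–206.

[4] X. Chen, V. G. Romanovski, W. Zhang, Persistent centers of complex systems, *Bull. Sci. Math.* 138 (2014) 110–123.

[5] C. Christopher, An algebraic approach to the classification of centers in polynomial Liénard systems, *J. Math. Anal. Appl.* 229 (1999) 319–329.

[6] A. Cima, A. Gasull, J. C. Medrado, On persistent centers, *Bull. Sci. Math.* 133 (2009) 644–657.

[7] F. Dumortier, J. Llibre, J. C. Artés, *Qualitative Theory of Planar Differential Systems*, Springer, 2006.

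[8] J.-P. Françoise, Successive derivatives of a first return map, application to the study of quadratic vector fields, *Ergodic Theory Dynam. Systems* 16 (1996) 87–96.

[9] A. Gasull, J. Giné, J. Torregrosa, Center problem for systems with two monomial nonlinearities, *Commun. Pure Appl. Anal.* 15 (2016) 577–598.

[10] P. Joyal, Generalized Hopf bifurcation and its dual generalized homoclinic bifurcation, *SIAM J. Appl. Math.* 48 (1988) 481–496.

[11] F. Li, H. Liu, C. Cao, P. Yu, Complete solution to the weakly persistent center and isochronous center problems of cubic polynomial systems, arXiv:2609.39761 (2026).

[12] M. Mencinger, B. Ferčec, W. Fernandes, R. Oliveira, Linearizability problem of persistent centers, *Electron. J. Qual. Theory Differ. Equ.* (2018), No. 37, 1–27.

[13] F. Pakovich, Solution of the parametric center problem for the Abel differential equation, *J. Eur. Math. Soc.* 19 (2017) 2343–2369.

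[14] R. Roussarie, On the number of limit cycles which appear by perturbation of separatrix loop of planar vector fields, *Bol. Soc. Brasil. Mat.* 17 (1986) 67–101.
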